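\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}\newcommand{\bC}{\mathbb C}\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}\newcommand{\cF}{\mathcal F}
\newcommand{\ocM}{\overline{\mathcal M}}\newcommand{\ocF}{\overline{\mathcal F}}
\newcommand{\oM}{\overline M}
\newcommand{\wA}{\widetilde A}\newcommand{\wD}{\widetilde D}\newcommand{\wE}{\widetilde E}
\newcommand{\lm}{{}^{-}\!}\newcommand{\lpl}{{}^{+}\!}
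\newcommand{\lp}{{}'\!}\newcommand{\lpp}{{}''\!}
\newcommand{\cox}{^{\mathrm{cox}}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\wt}{wt}

\title{The compact moduli stacks of $ADE$ and $\wA\wD\wE$ pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexeev and Thompson divided the log canonical non-klt del Pezzo surfaces of index $2$ into $43$ shapes of type III and $17$ of type II. In type III they found the normalization of the stable pair compactification of the moduli space. We determine the compactification itself, for all $60$ shapes. It is a smooth stack except for $14$ shapes, where two smooth branches meet along the moduli stack of a smaller shape. In type II we identify the normalization with the toroidal compactification for a generalized affine Coxeter fan.
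\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Losev--Manin space \cite{LM} is at the same time a moduli space of weighted stable curves and the smooth toric variety for the Coxeter fan of $A_n$. Alexeev and Thompson \cite{AT} found its counterpart for surfaces. They consider stable pairs $(Y,C+\frac{1+\epsilon}2B)$ in which $(Y,C)$ is not klt, $-2(K_Y+C)$ is ample and Cartier, and $B\in|-2(K_Y+C)|$. The normal surfaces $(Y,C)$ fall into $43$ shapes of type III, named by decorated $ADE$ diagrams, and $17$ shapes of type II, named by affine diagrams. Some of the shapes are infinite series. For each type III shape, \cite[Thm.~C]{AT} identifies the \emph{normalization} of the compact moduli space with a Weyl group quotient of the toric variety for a generalized Coxeter fan.

This leaves two questions: whether the normalization is needed, and what happens in type II. The closest later results also describe moduli spaces up to a finite map. Alexeev, Engel and Thompson \cite{AET} and Alexeev and Engel \cite{AE} computed the normalized compact moduli of K3 surfaces with a nonsymplectic involution. Finitely many of the type II shapes appear there as components of degenerate surfaces. Alexeev, Arg\"uz and Bousseau \cite{AAB} proved that the compact moduli spaces of log Calabi--Yau surfaces with singular boundary have finite toric covers. For elliptic boundary, Tran \cite{Tra} proved unirationality results.

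In this paper we answer both questions for every shape. We work over $\bC$, with $0<\epsilon\ll1$. For a shape $S$, we write $\ocM_S$ for the closure of the pairs of shape $S$ in the stack of stable pairs, and $\oM_S$ for its coarse space. As in \cite{AT}, the closure has the reduced structure. The components of $C$ are not labeled unless we say so. Here are the results, in the order in which they are proved.

\smallskip

Section~\ref{sec:pairs} recalls the shapes and the priming operation. In Section~\ref{sec:families} we write down equations that treat the finite and the affine diagrams together, and use them to compute stable limits. Section~\ref{sec:II} describes the open moduli spaces in type II by periods. In Section~\ref{sec:def} we bound the deformations of the most degenerate surfaces. These tools give our first main result in Section~\ref{sec:local}.

\begin{main}\label{thm:A}
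For every shape $S$ of type II or III, pure or primed, the stack $\ocM_S$ is proper and all its analytic branches are smooth. In other words, its normalization is a smooth stack and the normalization map is unramified.
\end{main}

In the same section we count the branches.

\begin{main}\label{thm:B}
The stack $\ocM_S$ is smooth, and so $\oM_S$ is normal, unless $S$ appears in the following table, where $n\ge3$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll|ll}
S&S_0&S&S_0\\ \hline
D_{2n}&A_{2n-1}&\wE_8^{+\prime}&\lm A_7^+\\
\lp A^-_{2n-2}&\lm A^-_{2n-3}&\lpp A^+_{2n-2}&\lpl A^+_{2n-3}\\
\lp D'_{2n}&\lp A'_{2n-1}&\lpp D''_{2n}&\lpp A''_{2n-1}\\
\lp D^-_{2n-1}&\lm A^-_{2n-3}&\lpp D^+_{2n-1}&\lpl A^+_{2n-3}\\
\lm E_7'&\lm E_6^-&\lpl E_7''&\lpl E_6^+\\
\lm E_8^-&\lm A_7^-&\lpl E_8^+&\lpl A_7^+\\
\wE_8^+&\lm A_7^-&\wE_8^{+\prime\prime}&\lpl A_7^+
\end{array}
\]
For these shapes the singular locus of $\ocM_S$ is $\ocM_{S_0}$. Near any of its points, $\ocM_S$ has an analytic chart which is a union of two linear spaces meeting along $\ocM_{S_0}$. The coarse space $\oM_S$ is not normal.
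\end{main}

In \cite{AT} the sides of a type III surface are labeled as left and right. When $C\ne0$, the labels separate the two branches.

\begin{corollary}\label{cor:labeled}
For every type III shape with $C\neq0$, the compact moduli stack of pairs with labeled sides is smooth. So for these shapes \cite[Thm.~C]{AT} holds without the normalization.
\end{corollary}

In Section~\ref{sec:toroidal} we prove the type II analogue of \cite[Thm.~C]{AT}.

\begin{main}\label{thm:C}
Let $S\ne\wA_0^-,\wA_1^*$ be a type II shape, with finite root lattice $\Lambda$. The moduli space of pairs of shape $S$ is the quotient of $\mathbb H\times\Hom(\Lambda,\bC)$ by a subgroup $\Gamma_S$ of finite index in the Jacobi group of $\Lambda$. The normalization of $\oM_S$ is the toroidal compactification of this quotient for the generalized affine Coxeter fans of Definition~\ref{def:semi}. It equals $\oM_S$ unless $S$ is one of the three primed $\wE_8$ shapes.

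For $\wA_0^-$ and $\wA_1^*$ one has $\oM_S=\bP^1/\mathfrak S_3$ and $(\bP^1\times\bP^1)/\mathfrak S_3$ respectively.
\end{main}

Several ideas are borrowed. Our equations extend those of \cite[\S\S6.2--6.3]{AT}, and they have the form used by Christophersen \cite{Chr} and Stevens \cite{Ste} for cyclic quotient singularities. Splitting a deformation space by the sign of a $\bC^*$-weight is Pinkham's method \cite{Pin}. The periods in the $\wE$ cases go back to Looijenga \cite{Loo1,Loo2}. Section~\ref{sec:connections} comments on these connections.

\section{Stable del Pezzo pairs and priming}\label{sec:pairs}

\subsection{The stacks of pairs and of surfaces}

\begin{definition}
A \emph{stable del Pezzo pair} $(Y,C,B)$ consists of a connected projective surface $Y$, a reduced divisor $C$ such that $L=-2(K_Y+C)$ is ample and Cartier, and a divisor $B\in|L|$ such that $(Y,C+\frac{1+\epsilon}2B)$ is slc. We call such a divisor $B$ \emph{admissible}. The \emph{volume} is $L^2/2$.

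In a family we require that $Y$ and $C$ are flat, that $B$ is a relative Cartier divisor, and that the reflexive powers of $\omega_Y(C)$ are flat and commute with base change. We write $\cM$ for the stack of pairs, and $\cF$ for the stack of those surfaces $(Y,C)$ which carry an admissible divisor.
\end{definition}

Over a reduced base these are the usual families of stable pairs \cite{Kol}. For fixed volume, $\cM$ is a separated Deligne--Mumford stack of finite type \cite[\S6.1]{AT}, and its proper substacks have projective coarse spaces \cite{KP}.

Kodaira vanishing for slc pairs \cite{Fuj} gives $H^i(\cO_Y)=H^i(L)=0$ for $i>0$. So $\cM$ is open in a projective bundle over $\cF$. A shape is a property of $(Y,C)$, so $\ocM_S$ is the preimage of the closure $\ocF_S\subset\cF$ of the surfaces of shape $S$. \emph{We may therefore study the singularities of $\ocM_S$ on $\ocF_S$.}

\subsection{Shapes}

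The normal non-klt surfaces in $\cF$ are classified in \cite[Thm.~A]{AT}. The pure shapes of type III are
\[
A_{2n-1},\ A^-_{2n-2},\ \lm A^-_{2n-3},\ D_{2n},\ D^-_{2n-1},\ \lm E_6^-,\ \lm E_7,\ \lm E_8^-.
\]
They are toric, and $C$ has two components, called sides. A side is \emph{long} if its $L$-degree is $2$. It is \emph{short}, and is marked by a minus, if its degree is $1$. The pure shapes of type II have the following general members.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll|ll}
\wA_{2n-1}&\text{elliptic cone of degree $n$, with $C=0$}&\wD_{2n}&\text{scroll of degree $n$ with a conic}\\
\wA_1^*&\text{$\bP^2$ with a conic}&\wE_7&\text{$\bP^2$ with a line}\\
\wA_0^-&\text{$\bP(1,1,2)$ with $\deg C=3$}&\wE_8^-&\text{$\bP(1,1,2)$ with a ruling}
\end{array}
\]
Let $(X,D)\to(Y,C)$ be the double cover defined by $B$. In type II, either $D$ is an elliptic curve or $X$ has simple elliptic singularities. In both cases the pair has a $j$-invariant. We write $M_S\subset\oM_S$ for the locus of pairs of shape $S$.

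We use two facts.
\begin{enumerate}
\item[(F1)] On a normal surface, an admissible $B$ passes only through smooth and Du Val points, and it meets $C$ transversally at smooth points of $Y$ \cite[Lem.~2.3, Rem.~3.3]{AT}. On a type III surface with two sides, every $B\in|L|$ that meets $C$ in this way is admissible \cite[\S5.2]{AT}.
\item[(F2)] $M_S$ is irreducible, and its dimension is the number of nodes of the Dynkin diagram. In type III this is part of \cite[Thm.~B]{AT}. For the pure shapes of type II it is the count $\dim|L|-\dim\Aut(Y,C)$, plus one modulus for the elliptic cone. A general primed pair comes from finitely many pure pairs \cite[\S3.6]{AT}.
\end{enumerate}

\subsection{Priming}

Let $\xi\subset B$ be the subscheme of length $2$ supported at a point of $B\cap C$. To \emph{prime} the pair at $\xi$, one blows up $\xi$, takes the strict transforms $C',B'$, and contracts by $L'=-2(K_{Y'}+C')$. The resulting surface depends only on $(Y,C,\xi)$, and the volume drops by $1$. All the remaining shapes come from the pure ones by repeated priming. Each priming adds a prime to the symbol, and a primed minus is written as a plus. The shapes $A_1$ and $\wA_1^*$ have no primed versions in the list.

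The next lemma extends the construction of \cite[\S6.4]{AT} to all the families we need.

\begin{lemma}\label{lem:priming}
Take a family of stable del Pezzo pairs of volume $\ge2$ over a smooth base, with normal general fiber, and a section of $B\cap C$. Priming each fiber gives a family of stable del Pezzo pairs. Moreover, $H^1(Y,L\otimes I_\xi)=0$ on each fiber.
\end{lemma}

\begin{proof}
On a fiber, the curve $B'\simeq B$ is a reduced connected member of $|L'|$, and $L'^2>0$. Let $B_1\subset B$ be the component containing $\xi$. By (F1), applied to the normalization of $Y$, the number $L\cdot B_1$ is even. So $L'\cdot B_1'=L\cdot B_1-2\ge0$, and $L'$ is positive on the other components of $B'$.

Since $\omega_{B'}\equiv\frac12L'-C'$, the bundle $\omega_{B'}(-mL')$ has no sections for $m\ge1$. Induction on $m$ now gives $H^i(Y',mL')=0$ for $i>0$ and $m\ge0$. This implies the last claim.

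If $L'\cdot B'_1=0$, then $B_1'$ meets the rest of $B'$ and $\deg\omega_{B'}|_{B'_1}\le0$, so $B_1'\simeq\bP^1$. In either case $mL'|_{B'}$ is globally generated for all large $m$, and hence so is $mL'$. Thus the contraction exists and commutes with base change, and $L'$ descends to a line bundle. The contraction is birational and crepant on the total space, so the new fibers are slc by adjunction \cite[Ch.~4]{Kol}.
\end{proof}

We write $A_0$ for the surface of shape $A_0^-$. It is $\bP(1,1,2)$ with one long and one short side. The surface $A_1$ is $\bP^2$ with two lines. When one of them is an end component of a reducible surface, the following \emph{priming rules} hold \cite[\S6.4]{AT}.
\begin{enumerate}
\item Priming $A_1$ turns it into $A_0$.
\item Priming $A_0$ on the long side collapses it onto its short side.
\item Priming $A_0$ on the short side collapses it and folds the adjacent long side $2:1$.
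\end{enumerate}

\section{Families for the pure shapes}\label{sec:families}

The moduli space for $A_0^-$ is a point, and the three $\wA$ shapes are treated in Section~\ref{sec:II}. In this section $S$ is any other pure shape.

\subsection{Equations}

To $S$ we attach an interval of integers $[\ell,r]$ and a list of \emph{corners}:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccc}
S&A_n,\,A_n^-&\lm A_n^-&D_n,\,D_n^-&E_n\text{ shapes}&\wD_{2n}&\wE_7&\wE_8^-\\ \hline
{[\ell,r]}&[0,n+1]&[1,n+2]&[0,n]&[-1,n-1]&[0,2n]&[-2,6]&[-1,8]\\
\text{corners}&&&2&2&2,\ 2n-2&2&2
\end{array}
\]
Let $I=\{\ell+1,\dots,r-1\}$. Put $(d_k,e_k)=(1,4)$ for even $k$ and $(d_k,e_k)=(2,1)$ for odd $k$. For $k\in I$, let $m_k$ be $e_k$ minus the number of corners at $k$.

Choose a basis $\rho_\ell,\rho_{\ell+1}$ of $\bZ^2$ and define the other $\rho_k$ by $\rho_{k-1}+\rho_{k+1}=m_k\rho_k$. These vectors sweep out a strictly convex cone in type III and a half-plane in type II. The convex hull of $0$ and the points $2\rho_k/d_k$ is the polygon of $S$ in \cite[\S3.1]{AT}.

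Let $\mathsf m$ be the tridiagonal $I\times I$ matrix with diagonal entries $m_k$ and adjacent entries $-1$. Its leading principal minors are the numbers $\bar n_k=\det(\rho_\ell,\rho_k)$ with $k\ge\ell+2$. So $\mathsf m$ is positive definite in type III. In type II it is semidefinite, with kernel spanned by the positive vector $(\bar n_k)_{k\in I}$.

Take independent variables $x_\ell,x_{\ell+1}$ and $z_k$ for $k\in I$, and define the other $x_k$ by $x_{k-1}x_{k+1}=z_kx_k^{m_k}$. The ring $R_0=\bC[x_k,z_k]$ is the standard toric degeneration of the cone for its subdivision by the $\rho_k$. It is a normal toric ring, and it is free over $\bC[z_k]$ with basis the monomials $x_k^ix_{k+1}^j$.

Let $\bA$ be the vector space of tuples $Q=(Q_k)_{k\in I}$, where $Q_k(x_k,y)$ is a binary form of degree $e_k-m_k$. Away from the corners $Q_k$ is a constant. By (F2),
\begin{equation}\label{eq:dim}
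\dim\bA=\sum_{k\in I}(e_k-m_k+1)=\dim M_S .
\end{equation}
We write $Q_{k,m}$ for the coefficient of $x_k^m$ in $x_k^{m_k}Q_k$. Put
\[
R=\big(R_0[y]\otimes\cO(\bA)\big)\big/\big(z_k-Q_k(x_k,y)\big)_{k\in I},\qquad \deg y=1,\quad\deg x_k=d_k .
\]
Let $Y_Q$ be the fiber of $\Proj R\to\bA$, and let $C_Q\subset Y_Q$ be defined by $x_k=0$ for $k\in I$. For $k\in I$, the ring $R[x_k^{-1}]$ is generated by $y,x_k^{\pm1},x_{k-1},x_{k+1}$ with the single relation
\begin{equation}\label{eq:chart}
x_{k-1}x_{k+1}=x_k^{m_k}Q_k(x_k,y).
\end{equation}
For $k=\ell,r$ there is only one neighboring variable and no relation. The curve $C_Q$ is
\[
x_\ell x_r=\kappa\,y^{d_\ell+d_r},\qquad\text{where $\kappa=0$ in type III and } \kappa=\prod_{k\in I}Q_{k,m_k}^{\bar n_k}\text{ in type II.}
\]

\begin{lemma}\label{lem:family}
The pairs $(Y_Q,C_Q)$ form a flat family of slc surfaces with $\omega(C)=\cO(-1)$. If all $Q_{k,m_k}$ are nonzero, the fiber has shape $S$. If $\kappa=0$, the fiber is a chain of type III surfaces with two sides each, and its double curves are indexed by $\{k: Q_k=0\}$.
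\end{lemma}

\begin{proof}
Give $y$ weight $1$ and $x_k$ weight $d_k(k^2+2)$. This makes $R$ graded, with positive weights on the $z_k$ and on the coordinates of $\bA$. These coordinates, followed by the elements $z_k-Q_k$, form a regular sequence. So $R$ is flat over $\bA$ with Cohen--Macaulay fibers. The toric boundary of $\operatorname{Spec}R_0$ consists of $\{x_k=0,\ k\in I\}$ and $\{\prod z_k=0\}$, so adjunction gives $\omega(C)=\cO(-1)$.

The fiber over $0$ is a chain of copies of $A_0$, with coordinates $y,x_k,x_{k+1}$, glued along toric divisors. It is slc. Being slc is an open condition and the weights contract $\bA$ to $0$, so every fiber is slc.

If $Q_k=0$, then $x_ix_j=0$ for $i<k<j$, and the fiber splits into the fibers for $[\ell,k]$ and $[k,r]$. On a subinterval with all $Q_k\ne0$, the surface has isolated singularities by \eqref{eq:chart}, so it is normal. If $\kappa=0$, its two sides meet at the \emph{vertex}, the point where all $x_k$ vanish. So it has type III.

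Finally, let all $Q_{k,m_k}$ be nonzero. With no corner, the fiber is the toric surface for the polygon of $S$. With one corner the same holds after replacing the coordinate $y$ by $Q_2$. For $\wD_{2n}$, scale the constants $Q_k$ to $1$ and eliminate the odd variables. Let $Q',Q''$ be the linear forms at the two corners; for $n=2$ they are the factors of $Q_2$. We get a surface of degree $n$ in $\bP^{n+1}$, parametrized by
\begin{equation}\label{eq:scroll}
x_{2i}=\eta s^i\quad(0<i<n),\qquad x_0=Q'/s,\qquad x_{2n}=sQ''.
\end{equation}
It is ruled by the lines $s=\text{const}$, and the smooth conic $C=\{\eta=0\}$ is a section. This is the shape $\wD_{2n}$.
\end{proof}

\subsection{Stable limits}

For $c=(c_k)_{k\in I}$, define a divisor $B_c\in|L|$ by
\[
y^2=x_\ell^{2/d_\ell}+\sum_{k\in I}c_kx_k^{2/d_k}+x_r^{2/d_r}.
\]
By Lemma~\ref{lem:family} and (F1), it is admissible whenever
\begin{equation}\label{eq:stable}
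\kappa=0\quad\text{and}\quad(Q_k,c_k)\ne(0,0)\ \text{ for all }k\in I.
\end{equation}
In type II the curve $D$ is $w^2=1-x_r^2-(\kappa/x_r)^{2/d_\ell}$. So $j$ is a rational function of $\kappa$ with a double pole at $\kappa=0$.

For $\nu\in\bQ^I$, put $\nu_\ell=\nu_r=0$. The substitution $x_k\mapsto t^{\nu_k}x_k$ fixes $\kappa$ and acts by
\begin{equation}\label{eq:scale}
Q_{k,m}\mapsto t^{m\nu_k-\nu_{k-1}-\nu_{k+1}}Q_{k,m},\qquad c_k\mapsto t^{2\nu_k/d_k}c_k .
\end{equation}
A \emph{general arc} is a pair over $\bC((t))$ which lies in a suitable dense open subset of $M_S$. We allow finite base changes of arcs.

\begin{proposition}\label{prop:limits}
Take a general arc, and in type II assume that $j\to\infty$ along it. Then it extends to a family $(Y_Q,C_Q,B_c)$ over $\bC[[t]]$ whose closed point satisfies \eqref{eq:stable}.
\end{proposition}

\begin{proof}
Fix all $c_k=1$. By \eqref{eq:chart}, the Kodaira--Spencer map of our family is injective at $Q=0$. So the family dominates $M_S$, by \eqref{eq:dim}.

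In type II the general fiber of $j\colon M_S\to\bA^1$ is irreducible. Indeed, $j$ determines $B\cap C$ up to $\Aut(Y,C)$, and then $B$ moves in a linear system. It follows that a general pair can be written in our form with any prescribed solution $\kappa$ of $j(\kappa)=j$.

Thus the arc is given by $Q$ and $c$ with all coefficients nonzero, and in type II we may take $\val\kappa>0$. Consider the polyhedron of those $\nu\in\bR^I$ for which
\[
\val Q_{k,m}+m\nu_k-\nu_{k-1}-\nu_{k+1}\ge0,\qquad \val c_k+2\nu_k/d_k\ge0\qquad\text{for all }k,m.
\]
It is nonempty. The inequalities with $m=m_k$ can be solved, because $\mathsf m$ is invertible in type III and $\sum\bar n_k\val Q_{k,m_k}>0$ in type II. The others then hold after adding a large positive vector $\nu'$ with $\mathsf m\nu'\ge0$.

The polyhedron is bounded below and closed under the coordinatewise minimum. So it has a least element, which is rational. At this element, for every $k$ one of the inequalities with index $k$ is an equality, since otherwise $\nu_k$ could be lowered. Now apply \eqref{eq:scale}.
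\end{proof}

A general arc of primed pairs comes from a general arc of pure pairs. In the situation of Proposition~\ref{prop:limits}, its limit exists by Lemma~\ref{lem:priming} and is a priming of the pure limit. The normalization of this limit is a union of type III surfaces.

\section{Moduli of $\wA\wD\wE$ pairs}\label{sec:II}

\subsection{Periods}

Let $\Lambda$ be one of the negative definite lattices $A_{2n-1}$, $D_{2n}$, $E_7$, $E_8$. Put $\widehat\Lambda=\Lambda\oplus\bZ\gamma\oplus\bZ\delta$, with $\gamma$ and $\delta$ in the radical. Its \emph{roots} are the vectors of square $-2$. Define
\[
\bD=\big\{p\in\Hom(\widehat\Lambda,\bC):\operatorname{Im}\big(p(\delta)/p(\gamma)\big)>0\big\}/\bC^*\simeq\mathbb H\times\Hom(\Lambda,\bC).
\]
The \emph{Jacobi group} $\Gamma$ is the group of isometries of $\widehat\Lambda$ preserving $\bD$. We normalize $p(\gamma)=1$ and write $\tau=p(\delta)$ and $e^\alpha=\exp(2\pi i\,p(\alpha))$. A point $p$ gives a homomorphism from $\Lambda$ to $E_\tau=\bC/(\bZ+\bZ\tau)$. The quotient of $\bD$ by a subgroup of finite index in $\Gamma$ is proper over the $j$-line.

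Each of the pure shapes $\wA_{2n-1}$, $\wD_{2n}$, $\wE_7$, $\wE_8^-$ has a family over $\bD$.

\smallskip
($\wA_{2n-1}$) Write $p|_\Lambda=(t_1,\dots,t_{2n})$ with $\sum t_i=0$. Let $N=\cO_{E_\tau}(n\cdot0)$, and let $g\in H^0(N^2)$ vanish at the $t_i$. Take the cone $Y=\Proj\big(\bigoplus_iH^0(N^i)\big)[y]$ and $B=\{y^2=g\}$.

\smallskip
($\wD_{2n}$) Write $p|_\Lambda=(t_1,\dots,t_{2n})$. Let $a$ be a binary quartic vanishing at the branch points of $E_\tau\to E_\tau/{\pm1}=\bP^1$. Let $\Delta$ be a form of degree $2n$ vanishing at the images of the $t_i$. It can be normalized to take the values $\prod_i\theta_h(t_i)^2$ at the roots of $a$, where $\theta_1,\dots,\theta_4$ are the Jacobi theta functions. On $\mathbb F_n$ take the curve $y^2=\Delta$, and make elementary transformations at its four points $y=\prod_i\theta_h(t_i)$ over the roots of $a$. Locally this is a substitution $y=b+ay'$, and $B$ is $ay'^2+2by'+(b^2-\Delta)/a=0$. The curve $C$ is the transform of the negative section. The double cover $X$ is a conic bundle with discriminant $\Delta$, and it has only Du Val singularities.

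\smallskip
($\wE_n$) The homomorphism $\Lambda\to E_\tau$ determines $n$ points on a plane cubic $E_\tau$. Blow them up, pass to the anticanonical model $X$, and divide by the Geiser or Bertini involution; cf.\ \cite{Loo2}.

\smallskip
In the $\wD$ and $\wE$ cases, let $(\widetilde X,\widetilde D)$ be the minimal resolution of $(X,D)$. Then $\widehat\Lambda$ is the anti-invariant part of $H_2(\widetilde X\setminus\widetilde D,\bZ)$, and its radical consists of the tubes over cycles on $\widetilde D$. By Abel's theorem, $p$ is the period of the $2$-form with a pole along $\widetilde D$. Priming blows up a fixed point on $\widetilde D$. This adds an invariant affine line to $\widetilde X\setminus\widetilde D$, and it changes neither $\widehat\Lambda$ nor $p$. So a pair, pure or primed, determines $p$ modulo $\Gamma$. The same is clear in the $\wA$ case.

Over $\bD$ we fix an ordering of the points of $B\cap C$.

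\begin{lemma}\label{lem:sharp}
There is a normal subgroup $\Gamma^\sharp\subset\Gamma$ of finite index which contains all root reflections and preserves the isomorphism class of the pure pair with its ordering.
\end{lemma}

\begin{proof}
The constructions are algebraic over an abelian scheme over a modular curve. So the subgroup that preserves the ordered pair has finite index. It is enough to show that it contains all root reflections, for then we can take the intersection of its conjugates. For $\wA$ this is clear.

In the other cases, $B$ has one node at a general point of a mirror. Let $\widetilde K$ be the double cover of the Kuranishi space of this pair over which the node of $X$ is simultaneously resolved. The period map $\widetilde K\to\bD$ is a left inverse of the local classifying map $\bD\to\widetilde K$. The dimensions agree, so both maps are local isomorphisms. By the Picard--Lefschetz formula, the reflection corresponds to the deck transformation. This preserves the ordered pair.
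\end{proof}

\begin{proposition}\label{prop:open}
Let $S$ be one of the four shapes above, or a priming of one. Then $M_S$ is open in $\oM_S$, and $\ocM_S$ is smooth along it. One has $M_S=\bD/\Gamma_S$ for a group $\Gamma^\sharp\subset\Gamma_S\subset\Gamma$.
\end{proposition}

\begin{proof}
The map $\bD/\Gamma^\sharp\to\oM_S$ is quasi-finite, and so dominant by (F2). A general arc with bounded $j$ extends in $\bD/\Gamma^\sharp$. A general arc with $j\to\infty$ has a limit outside $M_S$. This was shown in Section~\ref{sec:families}, and for $\wA_{2n-1}$ it follows from the direct construction in Lemma~\ref{lem:wA} below. So every branch of $\ocM_S$ at a point of $M_S$ is covered by a germ of $\bD$.

Let $(X,D)$ be the double cover at such a point. If $D\ne0$, put $(X',D')=(X,D)$. Otherwise let $X'$ be the resolution of the simple elliptic points, with exceptional divisor $D'$. Put $\Theta=T_{X'}(-\log D')$. The dual of $H^2(\Theta)$ is the space of holomorphic $1$-forms on $\widetilde X$ that restrict to zero on $D'$. It vanishes, since $\widetilde X$ is either rational or ruled with $D'$ a union of sections. The singularities of $X'$ are Du Val and lie off $D'$. So the deformations of $(X',D')$ with its involution are unobstructed.

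If $D=0$, these deformations blow down to deformations of $X$ \cite{Wah}. The blow-down map is an immersion, by Wahl's argument: the kernel of its differential comes from $H^1_{D'}(\Theta)$. This group is zero, because $\Theta|_{D'}$ is an extension of trivial bundles and $\cO_{D'}(D')$ is negative.

In both cases we obtain a smooth germ in $\cM$ which contains the images of the germs of $\bD$. Along it, the topological type of $(\widetilde X,\widetilde D)$ and the numbers $L^2$ and $L\cdot C$ are constant. These data distinguish the type II shapes. So the smooth germ lies in $M_S$ and is the whole germ of $\ocM_S$.

We now have finite maps $\bD/\Gamma^\sharp\to M_S\to\bD/\Gamma$ whose composition is Galois, and $M_S$ is normal. The last claim follows.
\end{proof}

\subsection{The affine Coxeter fan and the $\wA$ shapes}

A cusp is given by a primitive vector $\gamma$ in the radical. The quotient $\widetilde\Lambda=\widehat\Lambda/\bZ\gamma$ is the affine root lattice. The mirrors of the roots cut the half-space $\{\delta>0\}\subset\Hom(\widetilde\Lambda,\bR)$ into simplicial cones, the \emph{alcoves}. They form the \emph{affine Coxeter fan}.

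Let $V\cox$ be the toroidal compactification of $\bD/\Gamma^\sharp$ for these fans. The chart of an alcove is a Kummer cover of the domain $|e^\delta|<1$ in the affine space whose coordinates are the $e^\alpha$ for the simple roots $\alpha$. The $0$-strata correspond to alcoves and the $1$-strata to their walls. Each boundary component is a finite image of a complete toric variety. So \emph{every curve in the boundary is numerically a nonnegative combination of $1$-strata.}

\begin{lemma}\label{lem:wA}
For $S=\wA_{2n-1}$ there is a morphism $V\cox\to\oM_S$ extending the map from $\bD/\Gamma^\sharp$. In the coordinates $a_k=e^{\alpha_k/2}$, $k\in\bZ/2n$, of an alcove, it is given by a family of cones whose double curves are indexed by $\{k:a_k=0\}$. If this set is nonempty, it determines the surface. The fiber over $0$ is a cycle of $2n$ copies of $A_0$.
\end{lemma}

\begin{proof}
The Tate curve $\bC^*/e^{\bZ\delta}$ extends over the chart to a family of cycles of rational curves, with nodes $uv=a_k^2$. The points $t_i$ extend to sections in the smooth locus, and every component meets a section. Give each node a $\mu_2$ orbifold structure. Then the square roots of $\cO(\sum t_i)$ form a finite \'etale cover of the base \cite{Chi}. The base is simply connected, so $N$ extends.

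The dualizing sheaves of the curves are trivial. So the cones form a flat slc family with $\omega_Y=\cO(-1)$. The curve $y^2=g$ misses the vertex and the orbifold points, is transversal to the double curves, and otherwise has only singularities of type $A$. So it is admissible.

Finally, the automorphisms of a singular cycle act transitively on each connected component of its Picard group. So the cone is constant along a boundary stratum.
\end{proof}

\begin{lemma}\label{lem:small}
For $S=\wA_0^-$ and $\wA_1^*$, the stack $\ocM_S$ is smooth and proper. Its coarse space is $\bP^1/\mathfrak S_3$ and $(\bP^1\times\bP^1)/\mathfrak S_3$ respectively.
\end{lemma}

\begin{proof}
Consider the stable pairs with $Y=\bP(1,1,2)$ and $\deg C=3$, and those with $Y$ a quadric in $\bP(1,1,1,2)$ and $\deg C=2$. For these pairs the ring $\bigoplus_iH^0(-i(K_Y+C))$ and the equation of $C$ lift to every deformation. So each class is an open substack of $\cM$. It is a quotient of an open subset of a vector space, and hence is smooth and irreducible. It remains to compute the coarse spaces and see that they are complete. Let $u$ be the variable of degree $2$.

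In the first case, take $B=\{u=0\}$ and $C=\{uf_1=f_3\}$ for binary forms $f_1,f_3$. Stability means that $f_1\ne0$ and that $f_3$ has distinct roots. So the pair is given by three unordered points of $\bP^1$ and one arbitrary point.

In the second case, take $Y=\{q_1=au\}$, $C=\{u=0\}$ and $B=\{q_2=cu\}$. Stability means that $(a,c)\ne(0,0)$ and that the conics $q_1,q_2$ meet in four distinct points. So the pair is given by two arbitrary members $q_1$ and $cq_1-aq_2$ of the pencil through four points. The permutations of the points act on the pencil through $\mathfrak S_3$.
\end{proof}

We have now found a limit for every general arc of every shape. So \emph{all the stacks $\ocM_S$ are proper}. From here on we exclude $A_0^-$, $\wA_0^-$ and $\wA_1^*$.

\section{Deformations of maximally degenerate surfaces}\label{sec:def}

\subsection{The surfaces and their automorphisms}

\begin{definition}
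A \emph{maximally degenerate surface} $(Y_0,C_0)$ is a chain or a cycle of copies of $A_0$, with coordinates $y,x_k,x_{k+1}$ of degrees $1,d_k,d_{k+1}$. In a chain, one or both ends may be \emph{folded} by $y\mapsto-y$, provided that they have even index. The unfolded ends form $C_0$.

We write $K$ for the set of indices of the double curves, including the folds, and we assume $K\neq\emptyset$. We write $T$ for the torus which scales the $x_k$.
\end{definition}

An automorphism of $A_0$ preserving the sides scales $x_k$ and $x_{k+1}$, and it adds to $y$ a multiple of the even variable. So the automorphisms of $(Y_0,C_0)$ that preserve all components and sides form a connected group. It is generated by $T$ and by the maps $y\mapsto y+\beta x_k$, for $k$ even and not folded.

By completing the square and scaling, this group moves any admissible divisor to $y^2=\sum x_k^{2/d_k}$. This has two consequences. First, $(Y_0,C_0)$ is a closed point of $\cF$. Second,
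\begin{equation}\label{eq:aut}
\dim\Aut(Y_0,C_0)=\dim|L|.
\end{equation}

A $T$-invariant slice to the orbit of $(Y_0,C_0)$ in the Hilbert scheme presentation of $\cF$ gives a $T$-equivariant miniversal deformation space $(\Def,0)$. Let $T^1$ be its tangent space. By \eqref{eq:aut}, every branch of $\ocF_S$ in $\Def$ has dimension $\dim M_S$.

\subsection{First order deformations}

For $k\in K$, let $T^1_k$ be the space of first order deformations of the affine chart $x_k\neq0$. It has a basis indexed by the integers $m\le e_k$, as follows.

Suppose that $k$ is not folded. The chart is $x_{k-1}x_{k+1}=0$, divided by $\mu_2$ if $k$ is odd, and our deformations lift to the $\mu_2$-cover. The $m$-th basis vector adds $x_k^my^{d_k(e_k-m)}$ to the equation.

Suppose that $k$ is folded, with neighbor $k'$. Put $x_k=1$, $z=y^2$ and $w=yx_{k'}$. The chart is the pinch point $w^2=zx_{k'}^2$, and its Jacobian ring is $\bC[z,x_{k'}]/(x_{k'}^2,zx_{k'})$. The basis vectors are $x_{k'}$ for $m=4$, and $z^{3-m}$ for $m\le3$.

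Let $T^1_k(h)$ be the span of the $h$ basis vectors with the largest $m$.

Now let $\lambda\colon\bC^*\to T$ give weight $n_k$ to $x_k$ and weight $0$ to $y$. We call $\lambda$ \emph{positive} if $n_k>0$ for $k\in K$ and $n_k\ge0$ at the unfolded ends. Our sign convention is that adding a monomial $G$ to an equation $F$ has weight $\wt G-\wt F$. Correspondingly, the vector field $x_k\partial_y$ has weight $n_k$. For $k\in K$ put
\[
\mu_k=\frac{n_{k-1}+n_{k+1}}{n_k},\qquad h_k=\#\{m\in\bZ:\mu_k\le m\le e_k\},
\]
where the missing neighbor of a fold counts as $0$. In both cases above, the weight of the $m$-th basis vector is a positive multiple of $m-\mu_k$. So the part of $T^1_k$ of weight $\ge0$ is $T^1_k(h_k)$.

\begin{proposition}\label{prop:T1}
If $\lambda$ is positive, the restriction map $T^1_{\ge0}\to\bigoplus_{k\in K}T^1_k(h_k)$ is injective.
\end{proposition}

\begin{proof}
Let $Y^\circ$ be the complement of the vertex. Since $Y_0$ is $S_2$ and $C_0$ is reduced, a deformation is trivial if it is trivial on $Y^\circ$. The chart at an unfolded end is a plane with a line, or has this as its index one cover, so it is rigid. Thus we must show that $H^1(Y^\circ,\Theta)_{\ge0}=0$, where $\Theta$ is the sheaf of derivations preserving $C_0$.

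If there are folds, glue two copies of the unfolded chain along the sides in question. The result is a chain or a cycle without folds. It is a double cover of $Y_0$, \'etale in codimension one, and $\Theta$ is the invariant part of the direct image of the same sheaf upstairs. So we may assume that there are no folds.

Then $Y^\circ$ is the total space of the ample line bundle $N=\cO(1)$ on the nodal orbifold curve $P=\{y=0\}$. Let $\pi$ be the projection, and let $P_i$ be the components of $P$. The derivations of $P$ that vanish at its ends form the sheaf $\bigoplus_i\cO_{P_i}$. So there is an exact sequence
\[
0\to\bigoplus_{j\ge0}N^{1-j}\,y^j\partial_y\to\pi_*\Theta\to\bigoplus_{j\ge0}\bigoplus_iN^{-j}|_{P_i}\,y^j\to0 .
\]
The sheaf $\omega_P(\text{ends})$ is equivariantly trivial. So for $j>0$, the group $H^1(P,N^{-j})$ is dual to the space of sections of $N^j$ that vanish at the ends of $P$. Likewise, $H^1(P_i,N^{-j})$ is dual to the space of sections on $P_i$ that vanish at both of its ends. These spaces are spanned by monomials involving some $x_k$ with $k\in K$. So they have positive weights, and the groups $H^1$ have negative weights.

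The only other contribution is $H^1(\cO_P)\,y\partial_y$, when $P$ is a cycle. It is killed by the connecting map from $H^0(\cO_{P_i})$, because rotating one component changes the class of $N$.
\end{proof}

\subsection{A criterion for smoothness}

We say that a smooth $T$-invariant germ $Z\subset\Def$ \emph{has type} $(h_k)$ if restriction maps $T_0Z$ isomorphically onto $\bigoplus T^1_k(h_k)$.

\begin{proposition}\label{prop:criterion}
Let $U$ be a smooth $\bC^*$-variety with an equivariant family of surfaces that dominates $\ocF_S$. Let $u\in U$ be a fixed point with fiber $(Y_0,C_0)$. Assume that:
\begin{enumerate}
\item $\bC^*$ acts on $Y_0$ through a positive $\lambda$;
\item the weights on $T_uU$ are $\ge0$;
\item $\sum h_k=\dim M_S$.
\end{enumerate}
Then the branch $Z\subset\Def$ of $\ocF_S$ determined by $u$ is smooth of type $(h_k)$. It contains every germ of type $(h'_k)$ with all $h'_k\le h_k$.
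\end{proposition}

\begin{proof}
Embed $\Def$ equivariantly in $T^1$, and let $\Def^+=\Def\cap\,T^1_{\ge0}$. Any equivariant map to $\Def$ from a smooth germ with weights $\ge0$ factors through $\Def^+$.

The space $U'=U\times_\cF\Def$ is smooth over $U$. By miniversality, its fiber over $u$ is $\Aut(Y_0,C_0)$ near the identity. The Lie algebra of this group has weights $0$ and $n_k$. So $U'$ has weights $\ge0$ at the identity, and its germ maps to $\Def^+$. This germ dominates $Z$, so $Z\subset\Def^+$.

By Proposition~\ref{prop:T1}, the tangent space of $\Def^+$ has dimension at most $\sum h_k=\dim Z$. So $Z=\Def^+$ is smooth of type $(h_k)$. A germ of type $(h'_k)$ as in the statement has weights $\ge0$, so it lies in $\Def^+$.
\end{proof}

\section{Local structure of the compactifications}\label{sec:local}

The shape $\wA_{2n-1}$ is now immediate. Apply Proposition~\ref{prop:criterion} to a chart of Lemma~\ref{lem:wA}, with the trivial action on the base and $n_k=d_k$. Then $\mu_k=e_k$ and $h_k=1$ for all $2n$ indices. So every branch at the cycle is smooth of type $(1,\dots,1)$, and there is only one such branch. Every boundary surface specializes to the cycle. Together with Proposition~\ref{prop:open}, this shows that $\ocM_S$ is smooth.

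In the rest of this section, $S$ is obtained from a pure shape of Section~\ref{sec:families} by $s\ge0$ primings.

\subsection{Reduction to maximally degenerate surfaces}

Define a tower of varieties with families of surfaces, starting from $U_0=\bA$. A point of $U_i$ is a point of $U_{i-1}$ together with a length $2$ subscheme $\xi$ of its surface. The subscheme must be supported on $C$ and contained in some admissible divisor. In type III it must lie on the side prescribed by $S$. The family over $U_i$ is the priming at $\xi$.

By the vanishing in Lemma~\ref{lem:priming}, an admissible divisor through $\xi$ moves with $\xi$ and with the surface. So $U_i\to U_{i-1}$ is smooth of relative dimension $2$, and the primed surfaces form a family. The torus scaling the $x_k$ acts on the whole tower. Put $U=U_s$. It dominates $\ocF_S$, so it maps to the normalization $\ocF_S^\nu$.

Call $k\in I$ \emph{outer} if it is odd and adjacent to an end. That end is then a long side. Over $\kappa=0$, each of the $s$ primings takes place on the left or on the right. In type III this \emph{distribution} is part of the shape. In type II it can be chosen freely, with at most two primings on a long side and one on a short side.

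Fix a distribution. Consider the locus in $U$ where $Q_k=0$ for all $k$, except possibly the outer indices at the primed ends. This locus is irreducible. By the priming rules, all its points give the same maximally degenerate surface. So it maps to a single point of $\ocF_S^\nu$, which we call a \emph{base point}.

\begin{lemma}\label{lem:specialize}
Every point of $\ocF^\nu_S$ whose surface is not a type II surface specializes to a base point.
\end{lemma}

\begin{proof}
Take a general arc through the point. By Proposition~\ref{prop:limits}, the point comes from priming a pair $(Y_Q,C_Q,B_c)$ that satisfies \eqref{eq:stable}.

We claim that the resulting point of $U$ does not depend on $c_k$ if $k$ is not outer. By continuity it suffices to check this for general $Q$. In that case $x_k^{2/d_k}$ lies in the square of the ideal of $C$: it is $x_k^2$ for even $k$, and $x_{k-1}x_{k+1}/Q_k$ for odd $k$. This proves the claim.

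Let $J=\{k:Q_k\ne0\}$. For $k\in J$, let $m_k'$ be the least $m$ with $Q_{k,m}\neq0$. Restrict $\mathsf m$ to $J$ and replace its diagonal by $(m'_k)$. Since $\kappa=0$, the new matrix $\mathsf m'$ is positive definite. Its off-diagonal entries are $\le0$, so its inverse has entries $\ge0$. Define $\nu\ge0$, supported on $J$, by
\[
(\mathsf m'\nu)_k=0\ \text{ for outer }k\in J,\qquad(\mathsf m'\nu)_k=1\ \text{ for the other }k\in J.
\]
Apply \eqref{eq:scale}, and reset $c_k$ to $1$ for every $k$ that is not outer. For $t\ne0$ the primed surface is unchanged. At $t=0$ condition \eqref{eq:stable} still holds, and $Q_k=0$ for all $k$ that are not outer.

Finally, if $k$ is outer at an unprimed end, we send $Q_k$ to $0$ by scaling the variable at that end. This does not move the subschemes $\xi$.
\end{proof}

\subsection{The branch at a base point}

For the pure shape, put $h_k=e_k-m_k+1$ for $k\in I$. Change the interval and these numbers at each priming by the following rules, stated for the left end.
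\begin{enumerate}
\item[(a)] If the end $\ell$ is long, then $\ell+1$ becomes a short end. The number $h_{\ell+1}=1$ is deleted, and $h_{\ell+2}$ increases by $1$.
\item[(b)] If the end $\ell$ is short, then $\ell+1$ becomes a folded end. No number changes.
\end{enumerate}
The sum of the $h_k$ is preserved, so it equals $\dim M_S$ by \eqref{eq:dim}.

\begin{proposition}\label{prop:branch}
The branch at a base point is smooth, and its type is the sequence $(h_k)$ given by these rules.
\end{proposition}

\begin{proof}
We check the conditions of Proposition~\ref{prop:criterion}. On the interval of the pure shape we need weights $n_k\ge0$ with the following properties:
\begin{itemize}
\item $n_k>0$ and $\lceil\mu_k\rceil=m_k$ for $k\in I$;
\item $\mu_k=1$ for outer $k$;
\item $n_k=0$ at each end which will be folded.
\end{itemize}
In type II, or if at most one end is folded, take $n_k=\det(\rho_\ell,\rho_k)$ or $n_k=\det(\rho_k,\rho_r)$. Then $\mu_k=m_k$ for all $k$.

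Suppose that $S$ has type III and both ends are folded. Since the volume stays positive, there is an odd $k_0\in I$ that is not outer. Take $n_k$ proportional to $\det(\rho_\ell,\rho_k)$ for $k\le k_0$, and to $\det(\rho_k,\rho_r)$ for $k\ge k_0$. Then $\mu_k=m_k$ for $k\ne k_0$. Also $0<\mu_{k_0}<1=m_{k_0}$, because $\mathsf m$ is positive definite.

These weights define an action of $\bC^*$ on the tower. On $\bA$, the direction $Q_{k,m}$ has weight $(m-\mu_k)n_k\ge0$. Take the point of $\bA$ with $Q_k=1$ for the outer indices at primed ends, and $Q_k=0$ otherwise. It is fixed. We lift it to a fixed point of $U$, one priming at a time.

(a) At a long end, the component is $\bP^2$ with coordinates $y,x_\ell,x_{\ell+2}$. Let $\xi$ have ideal $(y,x_{\ell+2}^2)$. It is invariant, and it lies on an admissible divisor $y^2=yx_\ell+x_{\ell+2}^2+\dotsb$. Moving its support and its direction has weights $n_\ell$ and $n_{\ell+2}$. The primed component is $A_0$ with coordinates $y$, $x_{\ell+2}$ and $yx_\ell$. So the variable with index $\ell+1$ now has weight $n_\ell$ instead of $n_\ell+n_{\ell+2}$. Thus $\mu_{\ell+2}$ drops by $1$, in agreement with rule (a).

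(b) At a short end which is to be primed we have $n_\ell=0$. Let $\xi$ have ideal $(y^2-x_\ell,x_{\ell+1}^2)$. It is invariant, and it lies on an admissible divisor $y^2=x_\ell+x_{\ell+1}^2+\dotsb$. Moving it has weights $0$ and $n_{\ell+1}$. Priming folds the side $\ell+1$ and leaves $\mu_{\ell+1}$ unchanged, in agreement with rule (b).

All three conditions of Proposition~\ref{prop:criterion} now hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Properness was proved in Sections~\ref{sec:families} and~\ref{sec:II}. The locus where $\ocF^\nu_S$ is singular, or is ramified over $\cF$, is closed. It contains no type II surface by Proposition~\ref{prop:open}, and no base point by Proposition~\ref{prop:branch}. So it is empty by Lemma~\ref{lem:specialize}.
\end{proof}

\subsection{Counting the branches}

\begin{proof}[Proof of Theorem~\ref{thm:B} and Corollary~\ref{cor:labeled}]
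By Theorem~\ref{thm:A} and Lemma~\ref{lem:specialize}, $\ocF_S$ is smooth if and only if it has one branch at each of its maximally degenerate surfaces $Y_0$.

Since $Y_0$ is a closed point, Lemma~\ref{lem:specialize} shows that every point of $\ocF_S^\nu$ over it is a base point. By the last claim of Proposition~\ref{prop:criterion}, a branch is determined by its type. So the branches at $Y_0$ correspond to the distinct sequences $(h_k)$ given by the rules. Here we use all distributions that lead to $Y_0$. If the two ends of $Y_0$ are of the same kind (long, short or folded), we also read the chain in both directions.

One has $h_k=1$ for odd $k$, so we list only the even indices. The pure shapes give
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
A&D&\wD&E_6,\ E_7,\ \wE_7&E_8,\ \wE_8\\ \hline
(1,\dots,1)&(2,1,\dots,1)&(2,1,\dots,1,2)&(1,2,1)&(1,2,1,1)
\end{array}
\]
with $(2)$ for $D_4$ and $(3)$ for $\wD_4$. Priming a long side, once or twice, adds $1$ to the entry at that end.

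In type III there is one distribution. If the sides are labeled, or if the two ends are of different kinds, there is one branch. This proves Corollary~\ref{cor:labeled}. Otherwise there are two branches exactly when the sequence is not a palindrome. The cases, with $n\ge3$, are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
\text{shapes}&\text{sequence}\\ \hline
D_{2n},\quad\lp A^-_{2n-2},\quad\lpp A^+_{2n-2}&(2,1,\dots,1)\\
\lp D'_{2n},\quad\lpp D''_{2n}&(3,1,\dots,1,2)\\
\lp D^-_{2n-1},\quad\lpp D^+_{2n-1}&(3,1,\dots,1)\\
\lm E_7',\quad\lpl E_7''&(1,2,2)\\
\lm E_8^-,\quad\lpl E_8^+&(1,2,1,1)
\end{array}
\]

For $\wD_{2n}$ and $\wE_7$, both ends are long and the sequence is a palindrome. So the kinds of the ends of $Y_0$ determine the sequence, and there is one branch for every priming.

For $\wE_8^-$ the left end is short and the right end is long, so the pure shape has one branch. For its primings we get the following.
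\begin{itemize}
\item $\wE_8^+$ has one branch at the chain with a folded and a long end. At the chain with two short ends it has the sequence $(1,2,1,2)$ and its reverse.
\item For $\wE_8^{+\prime}$, both distributions give the chain with a folded and a short end. Read from the folded end, the sequences are $(1,2,1,1)$ and $(2,1,2,1)$.
\item $\wE_8^{+\prime\prime}$ has two folded ends, with the sequence $(1,2,1,2)$ and its reverse.
\end{itemize}
This gives the list in the theorem.

Let $Z,Z'$ be the two branches in one of these cases, with types $h,h'$. By inspection, the entrywise minimum of $h$ and $h'$ is the type of the unique branch $Z_0$ of the shape $S_0$ at $Y_0$. By Proposition~\ref{prop:criterion}, $Z_0\subset Z\cap Z'$. On the other hand, $T_0Z\cap T_0Z'$ embeds in $\bigoplus T^1_k(\min(h_k,h_k'))$. So $Z\cap Z'=Z_0$ as schemes. Two smooth germs with smooth scheme-theoretic intersection are linear in suitable coordinates. Every singular point of $\ocF_S$, and every point of $\ocF_{S_0}$, specializes to $Y_0$. So this description holds along the whole singular locus.

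It remains to treat the coarse space. By \eqref{eq:aut}, we can identify $\Def$ with the Kuranishi space of the pair $(Y_0,C_0,B_0)$, where $B_0$ is admissible. The finite group $\Aut(Y_0,C_0,B_0)$ acts on it. An element that exchanges $Z$ and $Z'$ must reverse the chain. It then permutes the summands $T^1_k$ nontrivially, so it does not fix a general point of $Z_0$. Hence $\oM_S$ has two branches at the image of such a point, and it is not normal.
\end{proof}

\section{Compactifications of moduli of $\wA\wD\wE$ pairs}\label{sec:toroidal}

\subsection{Periods near the most degenerate pair}

In the first two subsections $S$ is $\wD_{2n}$, $\wE_7$ or $\wE_8^-$. In the family of Section~\ref{sec:families}, put
\[
c_k=1,\qquad Q_k=a_k\prod_{\text{corners $i$ at $k$}}(x_k+b_iy).
\]
Let $\Omega$ be a small polydisc with coordinates $a_k,b_i$, and let $\Omega^*$ be the complement of the coordinate hyperplanes. The central curve $B$ is nodal, with its nodes on the double curves. So by \eqref{eq:chart}, $B$ is smooth over $\Omega^*$. We pass freely to Kummer covers of $\Omega$, and we write $f\sim g$ if $f/g$ is a unit on such a cover.

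\begin{lemma}\label{lem:periods}
There is an alcove with simple roots $\alpha_k$ for $k\in I$, and $\beta_i$ for the corners, such that
\[
e^{\alpha_k}\sim a_k^{d_k},\qquad e^{\beta_i}\sim b_i^2 .
\]
The $\alpha_k$ form a chain in the Dynkin diagram, and $\beta_i$ is attached to it at the $i$-th corner.
\end{lemma}

\begin{proof}
Let $\gamma$ be the tube over the vanishing cycle of $D$. Since $j$ has a double pole at $\kappa=0$, we have $e^\delta\sim\kappa^2$. As a monomial in the $a_k^{d_k}$ and the $b_i^2$, the function $\kappa^2$ has exponents
\begin{equation}\label{eq:marks}
(1,2,\dots,2,1;1,1),\qquad(1,2,3,4,3,2,1;2),\qquad(2,4,6,5,4,3,2,1;3)
\end{equation}
for $\wD_{2n}$, $\wE_7$ and $\wE_8^-$. These are the coefficients of $\delta$ in the simple roots of the affine diagram.

The local system $\Lambda$ has finite monodromy, so it is trivial on a Kummer cover of $\Omega^*$. Each of its elements gives an algebraic section of the Tate curve $\bC^*/e^{\bZ\delta}$. On a disc transversal to a coordinate hyperplane, such a section lifts to a meromorphic function. So for every $\alpha\in\widetilde\Lambda$, the function $e^\alpha$ is a monomial times a unit. We only need the exponents. To find them, we fix small $a_k$ and let $b_i\to0$.

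Rescale the $x_k$ so that all $a_k$ become $1$. Then $c_k$ becomes a number $A_k$ with $A_{k-1}A_{k+1}/A_k^2=a_k^{d_k}$. At $b=0$ the pair has an $A$ shape, and $X\setminus D$ is
\[
w^2=y^2-g(s),\qquad s\in\bC^*,\qquad g=\sum A_ks^k,
\]
with the $2$-form $ds\wedge dy/(sw)$. The nonzero roots $s_k$ of $g$ are close to $-A_{k-1}/A_k$.

Over a path from $s_k$ to $s_{k+1}$, the vanishing circles of the conics sweep out an anti-invariant sphere $\alpha_k$. Over a loop around $s=0$ they sweep out $\gamma$. Integrating gives $e^{\alpha_k}=s_k/s_{k+1}$. These compact cycles persist for small $b$, and their periods vary continuously. So the $\alpha_k$ form a chain of roots, and $e^{\alpha_k}\sim a_k^{d_k}$.

\smallskip
($\wD_{2n}$) In the coordinates \eqref{eq:scroll}, $X$ is a conic bundle whose $2n$ singular fibers tend to $s_1,\dots,s_{2n}$. The curve $D$ is
\[
w^2=1-\frac{A_0b_1^2}{A_2}\,s^{-2}-\frac{A_{2n}b_2^2}{A_{2n-2}}\,s^2 .
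\]
The coordinates $t_k$ of Section~\ref{sec:II} are the normalized integrals of $ds/(sw)$ from the singular fibers to a branch point. Use a branch point $s_*$ near $b_1\sqrt{A_0/A_2}$. Then $\exp(2\pi it_k)$ is asymptotic to $s_*/2s_k$. Let $\beta_1$ be the root with period $t_1+t_2$. Since $s_1s_2$ is close to $A_0/A_2$, we get $e^{\beta_1}\sim b_1^2$.

The roots $\beta_1$ and $\alpha_k$ form a basis of simple roots of $D_{2n}$. Let $\beta_2$ be the remaining affine simple root. Then $e^{\beta_2}\sim b_2^2$ by \eqref{eq:marks}.

\smallskip
($\wE_n$) Define $\beta\in\widetilde\Lambda_\bQ$ by requiring that $\delta$ have the coefficients \eqref{eq:marks} in the $\alpha_k$ and $\beta$. Then $e^\beta\sim b^2$. The vectors $\alpha_k,\beta$ have the Gram matrix of the affine diagram. So the slice of the cone $\sigma=\{\alpha_k\ge0,\ \beta\ge0\}$ at $\delta=1$ is congruent to the slice of an alcove.

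Over $\Omega^*$ the surface $X$ is a smooth del Pezzo surface, so $e^\alpha\neq1$ for every root $\alpha$. But a unit times a monomial with exponents of both signs takes the value $1$ on $\Omega^*$. So no root changes sign on $\sigma$, and $\sigma$ lies in an alcove. Being congruent to this alcove, it equals it.
\end{proof}

\subsection{Extension to the Coxeter compactification}

\begin{proposition}\label{prop:extend}
The map $\bD/\Gamma^\sharp\to M_S$ extends to a morphism $V\cox\to\oM_S$.
\end{proposition}

\begin{proof}
Put $V=V\cox/\Gamma_S$. It has finite quotient singularities. The space $\oM_S$ is projective, and it is normal by Theorem~\ref{thm:B}. By Proposition~\ref{prop:open}, there is a birational map $\psi\colon V\dashrightarrow\oM_S$ which is an isomorphism over $j\ne\infty$.

The general fiber of $j$ is irreducible, so $\Gamma_S$ surjects onto $\mathrm{PSL}_2(\bZ)$. It also contains all root reflections. So $V$ has a single $0$-stratum $o$. By Lemma~\ref{lem:periods}, a Kummer cover of $\Omega$ maps finitely onto a neighborhood of $o$, and its composition with $\psi$ is the classifying morphism. Since $V$ is normal, $\psi$ is regular at $o$.

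By Proposition~\ref{prop:limits}, the boundary of $\oM_S$ is the union of the images of the irreducible loci $\{Q_{k,m_k}=0\}$. Up to the scaling \eqref{eq:scale}, each of these loci is dominated by a coordinate hyperplane of $\Omega$. So every boundary divisor of $\oM_S$ is dominated by a divisor of $V$. In other words, $\psi^{-1}$ contracts no divisor.

Let $G$ be the normalized graph of $\psi$, with projections $f$ to $V$ and $g$ to $\oM_S$. Let $H$ be a general very ample divisor on $\oM_S$, and put $H'=f_*g^*H$. Then $H'$ misses $o$, so it contains no $1$-stratum. Hence it is nonnegative on every curve in the boundary of $V$.

Write $f^*H'=g^*H+E$. The divisor $E$ is $f$-exceptional, and therefore also $g$-exceptional. The divisor $-E$ is $f$-nef. The divisor $E$ is $g$-nef, since the curves contracted by $g$ lie over the boundary. By the negativity lemma \cite[Lem.~3.39]{KM}, $E=0$. So every curve contracted by $f$ is also contracted by $g$, and $f$ is an isomorphism.
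\end{proof}

\subsection{Generalized affine Coxeter fans}

Now let $S$ be any type II shape other than $\wA_0^-$ and $\wA_1^*$. At a cusp of $\Gamma^\sharp$, the ordered points of $B\cap C$ are divided between the two ends, so the cusp determines a distribution of the primings. Lemma~\ref{lem:periods} names the simple roots of one alcove. The affine Weyl group carries these names to the other alcoves at the cusp, and by Lemma~\ref{lem:sharp} it preserves the distribution.

\begin{definition}\label{def:semi}
A simple root is \emph{irrelevant} if it is one of the $\beta_i$, or if it is $\alpha_k$ for an outer index $k$ at a primed end. For $\wA_{2n-1}$ no root is irrelevant. The \emph{generalized affine Coxeter fan} at the cusp is obtained from the affine Coxeter fan by erasing the walls of the irrelevant roots.
\end{definition}

This is the affine version of the fan in \cite[\S6.5]{AT}. The irrelevant roots of an alcove are mutually orthogonal. So each maximal cone is a union of finitely many alcoves.

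\begin{proof}[Proof of Theorem~\ref{thm:C}]
The open part is described in Proposition~\ref{prop:open}, and the two small shapes in Lemma~\ref{lem:small}.

We first construct a morphism $\phi\colon V\cox\to\oM_S$. For the pure shapes, this is Lemma~\ref{lem:wA} and Proposition~\ref{prop:extend}. For a primed shape, consider the stack of stable pairs in the closure of the pure shape, together with an ordering of $B\cap C$. It is finite and \'etale over the compact moduli stack of the pure shape, so it is smooth. Since $V\cox$ is normal, it maps to the coarse space of this stack. Now compose with the priming map of Lemma~\ref{lem:priming}.

Next we decide which $1$-strata are contracted by $\phi$. By Lemma~\ref{lem:periods}, they correspond to the coordinate axes of $\Omega$.
\begin{itemize}
\item On the $b_i$-axis we have $Q=0$, so the pair is constant.
\item On the $a_k$-axis, with $k$ outer at a primed end, the surface is constant by the priming rules. It is maximally degenerate, so the pair is constant too.
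\item On any other $a_k$-axis, a double curve of the central surface is smoothed. So the pair is not constant. This also covers all the axes for $\wA_{2n-1}$.
\end{itemize}
Thus $\phi$ contracts exactly the $1$-strata of the erased walls.

Let $V'$ be the toroidal compactification of $\bD/\Gamma^\sharp$ for the generalized fans. Every curve in a fiber of $V\cox\to V'$ is numerically a combination of the $1$-strata of the erased walls. So $\phi$ factors through $V'$. The induced map contracts no $1$-stratum of $V'$, and hence no boundary curve. It is finite over $M_S$ as well, so it is finite.

Therefore $V'$ is the normalization of $\oM_S$ in the function field of $\bD/\Gamma^\sharp$. The group $\Gamma_S/\Gamma^\sharp$ acts on $V'$, so it preserves the collection of fans. The quotient is both the toroidal compactification of $\bD/\Gamma_S$ and the normalization of $\oM_S$. Theorem~\ref{thm:B} says when it equals $\oM_S$.
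\end{proof}

\section{Applications and relations to other work}\label{sec:connections}

\subsection{Del Pezzo and rational elliptic surfaces}

The double covers of shapes $\wE_7$ and $\wE_8^-$ are the Du Val del Pezzo surfaces of degrees $2$ and $1$ with a smooth anticanonical curve. For fixed $j$, their moduli space is a finite quotient of Looijenga's weighted projective space $(\Lambda\otimes E_\tau)/W_\Lambda$ \cite{Loo1}. By Theorems~\ref{thm:B} and~\ref{thm:C}, stable pairs complete this family over $j=\infty$ to a smooth stack with toroidal coarse space.

In \cite[\S8.1]{AT}, the shape $\lm E_8^-$ is used to compactify the moduli of rational elliptic surfaces with a marked $I_1$ fiber. With labeled sides, this compactification is normal by Corollary~\ref{cor:labeled}, so it is itself the $W(E_8)$-quotient of a toric variety. Without the labels, it crosses itself along the divisor of pairs of shape $\lm A_7^-$.

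\subsection{Cyclic quotient singularities}

In type II, the sequence $(m_k)$ is a continued fraction representing zero. Christophersen \cite{Chr} and Stevens \cite{Ste} showed that such fractions index the reduced components of the deformation space of a cyclic quotient singularity, and that these components are smooth. Theorem~\ref{thm:A} is a global statement of the same kind. It also covers the shapes whose vertex is a dihedral singularity or a quotient of a cusp.

The two theories can be compared on the shape $\lm A_7^-$. Its vertex is the cyclic quotient singularity with resolution $(2,5,2)$ and dual fraction $[3,2,2,3]$. This singularity has three deformation components, for the zero fractions $[1,2,2,1]$, $[2,2,1,3]$ and $[3,1,2,2]$. Section~\ref{sec:local} likewise gives three type II branches through $\lm A_7^-$. One belongs to $\wD_{10}''$ and has type $(3,1,1,3)$. The other two belong to $\wE_8^+$ and have types $(1,2,1,2)$ and $(2,1,2,1)$.

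\end{document}
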